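\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cGM}{\mathcal{GMM}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A simpler proof of the characterization of\\ almost Maiorana-McFarland bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the Boolean functions $f(x,y)=x\cdot\phi(y)+h(y)$ with $x\in\F_2^{m-1}$ and $y\in\F_2^{m+1}$. Kudin, Pasalic, Polujan, Zhang and Zhao proved that such a function is bent exactly when every preimage of $\phi$ is a 2-dimensional affine subspace on which $h$ has odd weight. Their proof first quotes a general criterion to obtain that $\phi$ is 4-to-1, and then solves a parity equation on each preimage. We replace both steps by one observation: a sum of signs equal to $\pm2$ is no longer $\pm2$ after a single sign is changed. No preimage can therefore be affinely independent, and counting points gives the size and the shape of the preimages together. The proof is self-contained and uses neither Parseval's identity nor Fourier inversion. It also shows that $f$ is bent exactly when $h$ is affine on none of the preimages. Additionally, we obtain a three-term formula for the dual of $f$, and a direct proof that $f$ extends to a Maiorana-McFarland function that is a concatenation of four bent functions.
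\end{abstract}

\section{Introduction}

Bent functions, introduced by Rothaus~\cite{Rothaus}, are the Boolean functions whose Walsh coefficients all have the same absolute value. The two classical direct constructions give the partial spread class~\cite{Dillon} and the Maiorana-McFarland class $\cM$~\cite{McFarland}. A member of $\cM$ in $2m$ variables is a concatenation of affine functions in $m$ variables. Concatenating affine functions in $m-k$ variables instead gives the generalized class $\cGM_{m+k}$, which goes back to Camion, Carlet, Charpin and Sendrier~\cite{Camion}. A recent account of these classes is the survey~\cite{Survey}.

The bent functions in $\cGM_{m+1}$ were named \emph{almost Maiorana-McFarland} by Kudin, Pasalic, Polujan, Zhang and Zhao~\cite{KPPZZ}, who used them to produce many bent functions outside the completed class $\cM^\#$. Their main theorem~\cite[Theorem~3.1]{KPPZZ}, restated below as Theorem~\ref{th:main}, determines the pairs $(\phi,h)$ for which $f(x,y)=x\cdot\phi(y)+h(y)\in\cGM_{m+1}$ is bent. The sufficiency of its conditions is the easy direction. It is a special case of Carlet's construction~\cite{Carlet}, in which the preimages of $\phi$ are affine subspaces and $h$ is bent on each of them. A dual form of this construction appears in \cite{Agievich2008,PTT}.

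For the necessity, the arguments known to us have two stages. First, each preimage is shown to have four elements. In~\cite{KPPZZ} this is quoted from Logachev, Salnikov and Yashchenko~\cite[Theorem~6.40]{LSY}, and it can also be derived from Parseval's identity on each preimage. Second, the requirement that four signed characters always add up to $\pm2$ is turned into a parity equation, from which the sum of the four points is read off. The same two stages occur earlier in Agievich's description of plateaued functions of order two, see \cite[Lemmas~1 and~2]{Agievich2002} and \cite[Section~4]{Agievich2008}. Applied to the restrictions of the dual of $f$, that description also yields the necessity.

In this article, we show that neither stage is needed. By changing one sign in a Walsh sum, we see that every preimage is affinely dependent, without knowing its size. The smallest affinely dependent sets over $\F_2$ are the 2-dimensional affine subspaces, and the domain of $\phi$ has no room for larger ones. The standard formula for the Walsh transform of $f$ and the short verification of sufficiency are the only parts shared with the earlier proof. We then shorten the treatment of two consequences of the theorem, namely the description of the dual \cite[Theorem~3.4]{KPPZZ} and the concatenation result \cite[Theorem~3.13]{KPPZZ}.

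Section~\ref{sec:prel} fixes the notation. The new proof is in Section~\ref{sec:proof}, and Sections~\ref{sec:dual} and~\ref{sec:concat} deal with duals and concatenations. We conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prel}

We write $\cB_n$ for the set of functions $\F_2^n\to\F_2$ and ``$\cdot$'' for the dot product. The \emph{weight} of a function on a set is the number of points of the set at which it equals $1$. The \emph{Walsh transform} of $f\in\cB_n$ is $W_f(\omega)=\sum_{z\in\F_2^n}(-1)^{f(z)+\omega\cdot z}$. A function $f\in\cB_{2m}$ is \emph{bent} if $W_f$ takes only the values $\pm2^m$. Its \emph{dual} $f^*$ is then defined by $W_f=2^m(-1)^{f^*}$. The class $\cM$ consists of the bent functions $x\cdot\pi(y)+h(y)$ with $x,y\in\F_2^m$, where $\pi$ permutes $\F_2^m$ and $h\in\cB_m$ is arbitrary. Its closure under invertible affine substitutions and the addition of affine functions is $\cM^\#$.

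A \emph{plane} is a 2-dimensional affine subspace of $\F_2^n$, that is, a set of four distinct vectors with sum zero. Summing an affine function $\ell(y)=b\cdot y+c$ over these vectors shows that it has even weight on every plane.

A set $S\subseteq\F_2^n$ is \emph{affinely independent} if the vectors $(y,1)$, $y\in S$, are linearly independent. The values of an affine function $\ell(y)=(b,c)\cdot(y,1)$ on such a set can be prescribed arbitrarily. Otherwise $S$ is \emph{affinely dependent}, which means that a nonempty subset of even size has sum zero. Two distinct vectors never have sum zero. Hence \emph{an affinely dependent set has at least four points, and if it has exactly four, it is a plane.}

\section{Bent functions in the $\cGM_{m+1}$ class}

Throughout this section, $m\geq1$ and
\begin{equation}\label{eq:f}
f(x,y)=x\cdot\phi(y)+h(y),\qquad x\in\F_2^{m-1},\ y\in\F_2^{m+1},
\end{equation}
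where $\phi\colon\F_2^{m+1}\to\F_2^{m-1}$ and $h\in\cB_{m+1}$ are arbitrary. The \emph{preimages} of $\phi$ are the $2^{m-1}$ sets $\phi^{-1}(a)$, $a\in\F_2^{m-1}$, some of which may a priori be empty.

\subsection{The characterization}\label{sec:proof}

\begin{theo}[{\cite[Theorem~3.1]{KPPZZ}}]\label{th:main}
The function $f$ in Eq.~\eqref{eq:f} is bent if and only if
\begin{itemize}
\item the preimages of $\phi$ partition $\F_2^{m+1}$ into planes, and
\item $h$ has odd weight on each of them.
\end{itemize}
\end{theo}

\begin{proof}
For $a\in\F_2^{m-1}$ and an affine function $\ell(y)=b\cdot y+c$, put
\[
T_a(\ell)=\sum_{y\in\phi^{-1}(a)}(-1)^{h(y)+\ell(y)}.
\]
The sum $\sum_x(-1)^{x\cdot(\phi(y)+a)}$ is $2^{m-1}$ if $\phi(y)=a$ and $0$ otherwise, so
\begin{equation}\label{eq:walsh}
W_f(a,b)=(-1)^c\,2^{m-1}\,T_a(\ell).
\end{equation}
Thus $f$ is bent if and only if $T_a(\ell)=\pm2$ for all $a$ and $\ell$.

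Let $f$ be bent. No preimage is empty, since $T_a(0)\neq0$. If $\phi^{-1}(a)$ were affinely independent, some $\ell$ would equal $1$ at exactly one of its points. Then $T_a(\ell)$ and $T_a(0)$ would differ by exactly $2$, which is impossible for elements of $\{2,-2\}$. So each of the $2^{m-1}$ preimages is affinely dependent and has at least four points. Together they have $4\cdot2^{m-1}$ points, so each has exactly four and is a plane. Finally, $T_a(0)=\pm2$ says that $h$ has weight $1$ or $3$ on it.

Conversely, if $h$ has odd weight on the plane $\phi^{-1}(a)$, then so does every $h+\ell$, and hence $T_a(\ell)=\pm2$.
\end{proof}

The same count merges the two conditions of the theorem into one, in which nothing is assumed about the size or the shape of the preimages.

\begin{cor}\label{cor:nonaffine}
The function $f$ in Eq.~\eqref{eq:f} is bent if and only if there is no $a\in\F_2^{m-1}$ such that $h$ agrees with an affine function on $\phi^{-1}(a)$.
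\end{cor}

\begin{proof}
If $f$ is bent, then on each preimage $h$ has odd weight, whereas affine functions have even weight. Conversely, assume that there is no such $a$. Then no preimage is empty or affinely independent, so all are planes by the count above. On each of them, choose an affine function that agrees with $h$ at three points. It must differ from $h$ at the fourth, so $h$ has odd weight there and Theorem~\ref{th:main} applies.
\end{proof}

\subsection{The dual function}\label{sec:dual}

In \cite[Theorem~3.4]{KPPZZ}, the value $f^*(a,b)$ is written as a sum of six products, one for each pair of points of $\phi^{-1}(a)$. Changing a single sign leads to a shorter expression.

Let $f$ be bent. By Theorem~\ref{th:main}, there is a unique point $p_a\in\phi^{-1}(a)$ at which the value of $h$ differs from its value at the other three points. Write $\phi^{-1}(a)=p_a+V_a$, where $V_a$ is a 2-dimensional linear subspace, and let $1_{V_a^\perp}$ be the indicator of $V_a^\perp=\{b: b\cdot v=0\text{ for all }v\in V_a\}$.

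\begin{theo}\label{th:dual}
If the function $f$ in Eq.~\eqref{eq:f} is bent, then
\[
f^*(a,b)=b\cdot p_a+h(p_a)+1_{V_a^\perp}(b),\qquad a\in\F_2^{m-1},\ b\in\F_2^{m+1}.
\]
\end{theo}

\begin{proof}
By Eq.~\eqref{eq:walsh} and the choice of $p_a$,
\[
W_f(a,b)=2^{m-1}(-1)^{h(p_a)+b\cdot p_a}\Big(2-\sum_{v\in V_a}(-1)^{b\cdot v}\Big).
\]
The last factor is $-2$ if $b\in V_a^\perp$ and $2$ otherwise.
\end{proof}

\begin{rem}
Once the planes are fixed, $h$ is specified by a free choice of the point $p_a$ and the bit $h(p_a)$ for each $a$. This recovers the number $8^{2^{m-1}}$ of admissible functions $h$ given in \cite[Corollary~3.6]{KPPZZ}. The same factor appears in~\cite{PTT}.
\end{rem}

\subsection{Concatenations that belong to $\cM^\#$}\label{sec:concat}

The concatenation $f_1||f_2||f_3||f_4$ is the function in two additional variables $z\in\F_2^2$ that restricts to $f_1,\ldots,f_4$ at $z=(0,0),(0,1),(1,0),(1,1)$, respectively. The proof of the next result in~\cite{KPPZZ} combines the formula for the dual, a bentness criterion for concatenations and a criterion for their membership in $\cM^\#$. It is enough to extend $\phi$ to a permutation. That $\phi$ has such an extension is also noted in~\cite[Section~3]{KPPZZ}.

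\begin{theo}[{\cite[Theorem~3.13]{KPPZZ}}]\label{th:concat}
For every bent function $f_1\in\cB_{2m}$ of the form~\eqref{eq:f}, there are bent functions $f_2,f_3,f_4\in\cB_{2m}$ for which $f_1||f_2||f_3||f_4$ is bent and lies in $\cM^\#$.
\end{theo}

\begin{proof}
By Theorem~\ref{th:main}, we can choose $\psi\colon\F_2^{m+1}\to\F_2^2$ that maps each preimage of $\phi$ bijectively onto $\F_2^2$. Then $\pi=(\phi,\psi)$ permutes $\F_2^{m+1}$, so
\[
F(x,y,z)=(x,z)\cdot\pi(y)+h(y)=x\cdot\phi(y)+\big(h(y)+z\cdot\psi(y)\big)
\]
belongs to $\cM$ up to the order of the variables. Its restriction to $z=(0,0)$ is $f_1$. For each fixed $z$, the function $z\cdot\psi$ has weight $0$ or $2$ on every preimage, so $h+z\cdot\psi$ has odd weight there. All four restrictions of $F$ are therefore bent by Theorem~\ref{th:main}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have proved the full characterization of almost Maiorana-McFarland bent functions by changing one sign and counting points. The 4-to-1 property of $\phi$, which the earlier proof takes as an input, is obtained along with the affine structure of the preimages. The count is particular to $\cGM_{m+1}$, where the average size of a preimage equals the least size of an affinely dependent set. For $\cGM_{m+k}$ with $k\geq2$ the average size is $4^k$, and affine dependence alone no longer determines the preimages.

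\end{document}
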